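\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\argmin}{\operatorname{argmin}}

\title{An Overlapping Domain Decomposition Method for Total Variation Minimization with Convergence Rate $O(n^{-3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study overlapping domain decomposition for least squares problems regularized by the total variation. We give a parallel method which converges to a minimizer for every bounded forward operator and any number of subdomains, at a rate independent of the mesh. For continuous problems on a rectangle with a coercive discrepancy term and a bounded residual, such as the denoising of a bounded image, its squared error and its dual energy error are $O(n^{-3})$ after $n$ rounds of local solves. The best earlier rates known to us are $O(n^{-1})$ in this setting and $O(n^{-2})$ for discretized problems. Under the same hypotheses we improve the rate of the existing sequential and parallel dual Schwarz methods from $O(n^{-1})$ to $O(n^{-3/2})$, and we show that this is the exact worst-case order of the additive Schwarz method. Both rates rest on a H\"older stability estimate for dual solutions, with the optimal exponent $1/3$.
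\end{abstract}

\noindent{\bf Key words}: Domain decomposition, total variation minimization, Schwarz methods, error bounds, convergence rates, acceleration

\medskip
\noindent{\bf AMS subject classifications.} 65K10, 65N55, 65Y05, 90C25, 49M27, 68U10

\section{Introduction}

Images which have been blurred, subsampled, or corrupted by noise are commonly restored by penalizing the total variation \cite{ROF}, because this penalty allows sharp edges. Given a datum $g$, a bounded linear operator $T$, and $\alpha>0$, one minimizes
\begin{equation}\label{J}
\cJ(u):=\|Tu-g\|^2+2\alpha|Du|(\Omega).
\end{equation}
For large images it is desirable to replace this problem by a sequence of problems on subdomains. The cost is then measured by the number $n$ of \emph{rounds}, in each of which every subdomain solves one local problem. We list the contributions closest to ours, roughly in the order of their appearance:

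(i) the primal subspace correction methods of Fornasier and Sch\"onlieb \cite{FS} and, with overlap, of Fornasier, Langer, and Sch\"onlieb \cite{FLS};

(ii) the decompositions of the dual problem for $T=I$ by Hinterm\"uller and Langer \cite{HL} and by Chang, Tai, Wang, and Yang \cite{CTWY}, the latter with overlap, in the continuous setting, and with a dual energy error $O(n^{-1})$; see \cite{LN,LG} for their primal forms;

(iii) the accelerated nonoverlapping methods of Lee, Park, and Park \cite{LPP} and of Lee and Park \cite{LP}, with a dual energy error $O(n^{-2})$ for discretized denoising;

(iv) the augmented Lagrangian method of Park \cite{Pa1}, which converges for discrete problems including inpainting and deblurring, with a rate for the increments of the iterates;

(v) the additive Schwarz method of Park \cite{Pa2}, with rate $O(n^{-1})$ and linear decay down to a positive threshold, and its accelerated form \cite{Pa3}, which was assessed numerically;

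(vi) the extension of the rate $O(n^{-1})$ to general coercive quadratic discrepancy terms and inexact local solvers by Hilb and Langer \cite{HiLa}.

\noindent Further literature is reviewed in \cite{La,LRRTW}.

\subsection{Difficulty of the problem}

The main theorem of \cite{FLS} asserts, for a finite difference version of \eqref{J} and two overlapping subdomains, that all accumulation points of the iterates are minimizers. Primal methods of this kind are now known to fail in general \cite{LN,La}. For a simple instance, let $T=\frac12I$, let $g$ be a constant $c>0$, and start from $0$. The local problems of \cite{FLS} minimize $\|v-c/2\|^2+2\alpha|\nabla v|(\Omega)$ over grid functions on a subdomain which vanish on the interface. On this finite-dimensional space the total variation is a norm. Hence for small $c$ all iterates are $0$, whereas the minimizer is $2c$. Any strengthening of that theorem must therefore change the algorithm, and the established remedy is to exchange dual vector fields between the subdomains.

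This leads to a second difficulty. The dual energy sees a field $p$ only through $\dv p$, whereas localization by a cutoff $\chi$ produces the term $\nabla\chi\cdot p$. The analyses in \cite{CTWY,Pa2,HiLa} bound the distance from $p$ to a dual solution by a constant, and this is the origin of the rate $O(n^{-1})$. To do better one must show that a field with almost the right divergence is close to \emph{some} dual solution. Dual solutions are not unique where the minimizer is flat, and none is strictly feasible unless the minimizer is constant.

\subsection{Our approach, results, and technical issues}

We prove such a stability estimate in the plane, with exponent $1/3$ (Proposition \ref{stab}). To exploit it we retain two ingredients of \cite{FLS}, namely the surrogate step which removes $T$ from the local problems and the redistribution of the iterate by a partition of unity. The redistribution now acts on the dual field, as in \cite{CTWY}, and serves to restart an accelerated iteration. Our main result, Theorem \ref{main}, gives the following errors after $n$ rounds, where $u^*$ is a minimizer and $f=T^*(Tu^*-g)$ is the residual.

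\begin{center}
\begin{tabular}{l|c|c}
hypotheses & $\cJ-\min\cJ$ & $\|u-u^*\|^2$ and dual energy\\ \hline
any $T$ & $O(n^{-1})$ & \\
$T^*T$ coercive & $O(n^{-2})$ & $O(n^{-2})$\\
$T^*T$ coercive, $f$ bounded, $d=2$ & $O(n^{-5/2})$ & $O(n^{-3})$
\end{tabular}
\end{center}

In all cases the whole sequence of approximations converges to a minimizer, even if there are several. The first two lines hold in any dimension $d$, both for the continuous problem and, uniformly in the mesh, for the discrete problem of \cite{FLS}. The third line concerns the continuous problem and covers the denoising of every bounded image. Under its hypotheses the basic methods of \cite{CTWY,Pa2,HiLa}, posed in the continuous setting with exact local solves, have rate $O(n^{-3/2})$ (Theorem \ref{schwarz}). This order is attained by the additive Schwarz method (Theorem \ref{lower}).

The optimization tools are known. The inner iteration is the acceleration scheme of Auslender and Teboulle \cite{AT}. Without acceleration and redistribution the algorithm is an instance of that of Loris and Verhoeven \cite{LV}. That H\"older error bounds improve the rates of restarted and of Schwarz methods is a general principle, see \cite{RA,Pa4}. The new ingredients, as far as we know, are the stability estimate, the example showing its optimality, and the mesh-independent control of $\cJ$ by gluing local solutions.

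\subsection{Organization of the work}

Section \ref{sec:not} fixes the setting and Section \ref{sec:alg} states the algorithm. Section \ref{sec:loc} describes the local problems and the gluing of their solutions. Section \ref{sec:conv} contains the stability estimate and the main theorem. Section \ref{sec:schwarz} treats the methods without acceleration, and Section \ref{sec:app} gives applications and the worst-case example. The stability estimate is proved in the Appendix.

\section{Notations}\label{sec:not}

We treat two settings at once. In the \emph{continuous setting} $\Omega\subset\R^d$ is a bounded open orthotope, $\cH=L^2(\Omega)$, and $X$ is the space of fields $p\in\cH^d$ with $\dv p\in\cH$ and zero normal trace. In the \emph{discrete setting} $\Omega$ is an orthotope in a grid of step $h$, each point has measure $h^d$, and $\cH$ is the corresponding $L^2$ space. There $D$ is the gradient by forward difference quotients, set to zero where the forward neighbour is missing, $\dv=-D^*$, and $X=\cH^d$.

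We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for Hilbert norms and scalar products, $|\cdot|$ for the Euclidean norm, and $1_A$ for the characteristic function of $A$. In both settings
\[
R(u):=\alpha|Du|(\Omega)=\sup_{p\in K}\langle u,\dv p\rangle,\qquad K:=\{p\in X:\ |p|\le\alpha\text{ a.e.}\};
\]
see \cite{HR} for the continuous case. The set $\dv K$ is convex and symmetric. It is closed in $\cH$, because $K$ is bounded in $\cH^d$ and weakly closed in $X$.

The operator $T$ maps $\cH$ into a Hilbert space containing $g$. After rescaling $\cJ$ we may assume $\|T\|\le1$. We also assume that $\cJ$ has a minimizer in $\cH$. We call $T^*T$ \emph{coercive} if $\rho:=\|I-T^*T\|<1$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{The Overlapping Domain Decomposition Algorithm}\label{sec:alg}

Let $\Omega$ be the union of overlapping orthotopes $\Omega_1,\dots,\Omega_N$, with each point in at most $\kappa$ of them. Fix Lipschitz functions $\chi_i\ge0$ on $\Omega$ with $\sum_i\chi_i=1$ and $\chi_i=0$ outside $\Omega_i$. In the discrete setting we also require $\chi_i(x)=0$ if $x$ has a forward neighbour in $\Omega\setminus\Omega_i$. Put
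\[
K_i:=\{\xi\in X:\ |\xi|\le\alpha\chi_i\text{ a.e.}\},\qquad B_ip:=\dv(\chi_ip)-\chi_i\dv p .
\]
Then $\chi_iK\subset K_i$ and $\sum_iK_i=K$. The elements of the closed convex set $\dv K_i$ vanish outside $\Omega_i$, and so does $B_ip$. In the continuous setting $B_ip=\nabla\chi_i\cdot p$. In the discrete setting $B_ip(x)=\sum_j(D\chi_i)^j(x-he_j)\,p^j(x-he_j)$, where terms with $x-he_j\notin\Omega$ are omitted. Hence
\begin{equation}\label{B}
\sum_iB_i=0,\qquad\sum_i\|B_ip\|^2\le\Theta^2\|p\|^2,\qquad\Theta:=\sqrt{d\kappa}\,\max_i\operatorname{Lip}(\chi_i).
\end{equation}

The algorithm consists of cycles. A \emph{cycle of length $L$} receives $u\in\cH$ and fields $\xi_i^0\in K_i$. It sets $z=u+T^*(g-Tu)$ and $p^0=\sum_i\xi_i^0$. For $\ell=1,\dots,L$, with $t=2/(\ell+1)$, it then performs the round
\begin{equation}\label{cycle}
\left\{\begin{array}{l}
\hat u^\ell=z+\dv\big((1-t)p^{\ell-1}+t\sum_j\xi_j^{\ell-1}\big)\\[3pt]
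\xi_i^\ell\in\argmin_{\xi\in K_i}\big\|\dv(\xi-\xi_i^{\ell-1})+\frac{\ell}{2\kappa}1_{\Omega_i}\hat u^\ell\big\|\qquad i=1,\dots,N\\[3pt]
v_i^\ell=1_{\Omega_i}\hat u^\ell+\frac{2\kappa}{\ell}\dv(\xi_i^\ell-\xi_i^{\ell-1})\qquad i=1,\dots,N\\[3pt]
p^\ell=(1-t)p^{\ell-1}+t\sum_j\xi_j^\ell .
\end{array}\right.
\end{equation}
We write $u^\ell=z+\dv p^\ell$. The cycle returns $u^L$, $p^L$, $\xi_i^L$, and
\[
v_i:=\sum_{\ell=1}^L\frac{2\ell}{L(L+1)}v_i^\ell,\qquad v:=\sum_i\chi_iv_i .
\]
The outputs of the $k$th cycle are denoted by $u^{(k)},p^{(k)},\xi_i^{(k)},v_i^{(k)},v^{(k)}$. Choose $u^{(0)}\in\cH$ and $p^{(0)}\in K$, and put $\xi_i^{(0)}=\chi_ip^{(0)}$. The $k$th cycle starts from $u=u^{(k-1)}$ in one of two ways.
\begin{itemize}
\item[(P)] \emph{Plain form}, for any $T$. Take $L_k=1$ and $\xi_i^0=\xi_i^{(k-1)}$.
\item[(A)] \emph{Accelerated form}, for coercive $T^*T$. Fix $\gamma>1$ with $\gamma^3\rho^2<1$, and take $L_k=\lceil\gamma^k\rceil$ and $\xi_i^0=\chi_ip^{(k-1)}$.
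\end{itemize}
The $N$ minimizations of a round are independent of each other. They are assumed exact, and any choice of minimizers is allowed. Each cycle applies $T$ and $T^*$ once, and $T^*T$ is never inverted.

\section{Local Minimization and Gluing}\label{sec:loc}

\subsection{Weighted total variation problems}

Let $R_i(v):=\sup_{\xi\in K_i}\langle v,\dv\xi\rangle$ be the total variation with weight $\alpha\chi_i$. The minimization in \eqref{cycle} is an orthogonal projection onto $\dv K_i$. Its optimality condition reads $\langle v_i^\ell,\dv(\xi-\xi_i^\ell)\rangle\ge0$ for all $\xi\in K_i$. As $K_i$ is symmetric, this means
\begin{equation}\label{locopt}
R_i(v_i^\ell)=-\langle v_i^\ell,\dv\xi_i^\ell\rangle .
\end{equation}
Thus $-\dv\xi_i^\ell\in\partial R_i(v_i^\ell)$, so $v_i^\ell$ minimizes
\[
\big\|v-1_{\Omega_i}\hat u^\ell+\tfrac{2\kappa}{\ell}\dv\xi_i^{\ell-1}\big\|^2+\tfrac{4\kappa}{\ell}R_i(v).
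\]
Each subdomain therefore solves a weighted denoising problem, as in \cite{LG}.

\subsection{Gluing of local solutions}

For $q\in K$ and functions $v_i\in\cH$ vanishing outside $\Omega_i$, put
\[
\Delta_q(v_1,\dots,v_N):=\sum_i\big(R_i(v_i)+\langle v_i,\dv(\chi_iq)\rangle\big).
\]
This function is convex, and it is nonnegative because $-\chi_iq\in K_i$.

\begin{lemma}[Gluing]\label{glue}
Let $v=\sum_i\chi_iv_i$, $u\in\cH$, and $\epsilon=(\sum_i\|v_i-1_{\Omega_i}u\|^2)^{1/2}$. Then $\|v-u\|\le\epsilon$ and
\[
R(v)+\langle v,\dv q\rangle\le\Delta_q(v_1,\dots,v_N)+2\alpha\Theta|\Omega|^{1/2}\epsilon .
\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality. For $p\in K$, the identity in \eqref{B} gives
\[
\langle v,\dv(p+q)\rangle=\sum_i\langle v_i,\dv(\chi_ip)+\dv(\chi_iq)\rangle-\sum_i\langle v_i-1_{\Omega_i}u,B_i(p+q)\rangle .
\]
The first sum is at most $\Delta_q(v_1,\dots,v_N)$. The second has modulus at most $\epsilon\Theta\|p+q\|$. Take the supremum over $p$.
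\end{proof}

\section{Convergence of the Parallel Algorithm}\label{sec:conv}

\subsection{Characterization and stability of solutions}

By strict convexity of the squared norm, $Tu^*$ is the same for all minimizers $u^*$ of $\cJ$. Hence
\[
f:=T^*(Tu^*-g)\qquad\text{and}\qquad K^*:=\{q\in K:\ \dv q=f\}
\]
do not depend on $u^*$. Since $R$ is the support function of $\dv K$, the optimality condition $-f\in\partial R(u^*)$ says that $K^*\ne\emptyset$ and $R(u^*)=-\langle u^*,f\rangle$. Consequently
\begin{align}
\langle u^*,\dv p-f\rangle&\ge0&&\text{for }p\in K,\label{sign}\\
\cJ(v)-\cJ(u^*)&=\|T(v-u^*)\|^2+2\big(R(v)+\langle v,f\rangle\big)&&\text{for }v\in\cH.\label{Jgap}
\end{align}
If $T^*T$ is coercive, put $\|y\|_*^2=\langle(T^*T)^{-1}y,y\rangle$, so that $\|y\|^2\le\|y\|_*^2\le\|y\|^2/(1-\rho)$. The dual problem is to minimize $\|\dv p+T^*g\|_*^2$ over $K$. Its solution set is $K^*$, and the \emph{dual energy error} is
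\begin{equation}\label{E}
\cE(p):=\|\dv p+T^*g\|_*^2-\|f+T^*g\|_*^2=\|\dv p-f\|_*^2+2\langle u^*,\dv p-f\rangle .
\end{equation}

\begin{proposition}[Stability of dual solutions]\label{stab}
Consider the continuous setting with $d=2$, and assume $\|f\|_\infty\le M$. There is $C=C(\Omega,\alpha,M)$ such that for every $p\in K$ there exists $q\in K^*$ with
\[
\|p-q\|\le C\,\|\dv p-f\|^{1/3}.
\]
\end{proposition}

The proof is geometric and independent of the algorithm, so we give it in the Appendix. By \eqref{B},
\[
\sum_i\|\dv(\chi_i(p-q))\|^2\le2\|\dv(p-q)\|^2+2\Theta^2\|p-q\|^2 .
\]
Hence for every $p\in K$ there is $q\in K^*$ with
\begin{equation}\label{split}
\sum_i\|\dv(\chi_i(p-q))\|^2\le C\big(\|\dv p-f\|^2+\|\dv p-f\|^{2\beta}\big).
\end{equation}
Here $\beta=1/3$ under the hypotheses of Proposition \ref{stab}. Without them we may take $\beta=0$, because $K$ is bounded in $\cH^d$.

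\subsection{Convergence properties}

\begin{proposition}[Estimate for one cycle]\label{one}
Let $u^*$ be a minimizer, $q\in K^*$, and $\omega_\ell^2=\sum_i\|\dv(\xi_i^\ell-\chi_iq)\|^2$. A cycle of length $L$ satisfies
\begin{multline}\label{key}
\|u^L-u^*\|^2+2\langle u^*,\dv p^L-f\rangle+2\Delta_q(v_1,\dots,v_N)+\frac{4\kappa\,\omega_L^2}{L(L+1)}\\
\le\|(I-T^*T)(u-u^*)\|^2+\frac{4\kappa\,\omega_0^2}{L(L+1)},
\end{multline}
and all terms on the left are nonnegative.
\end{proposition}

\begin{proof}
Nonnegativity follows from $p^L\in K$ and \eqref{sign}. Write $y_i^\ell=\dv\xi_i^\ell$, $y_i^*=\dv(\chi_iq)$, $S_\ell=\sum_i\|y_i^\ell-y_i^{\ell-1}\|^2$, and
\begin{equation}\label{a}
a:=z+f=u^*+(I-T^*T)(u-u^*).
\end{equation}
By \eqref{cycle},
\begin{equation}\label{steps}
u^\ell-\hat u^\ell=t\sum_i(y_i^\ell-y_i^{\ell-1}),\qquad u^\ell=(1-t)u^{\ell-1}+ta+t\sum_i(y_i^\ell-y_i^*).
\end{equation}
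In particular $\|u^\ell-\hat u^\ell\|^2\le\kappa t^2S_\ell$. Expand $\|u^\ell\|^2$ around $\hat u^\ell$, and use that the tangent of $\|\cdot\|^2$ at $\hat u^\ell$ lies below $\|\cdot\|^2$ at $u^{\ell-1}$ and at $a$. This gives
\[
\|u^\ell\|^2\le(1-t)\|u^{\ell-1}\|^2+t\|a\|^2+2t\sum_i\langle\hat u^\ell,y_i^\ell-y_i^*\rangle+\kappa t^2S_\ell .
\]
Put $\Delta^\ell=\Delta_q(v_1^\ell,\dots,v_N^\ell)$. The definition of $v_i^\ell$ and \eqref{locopt} yield
\[
\sum_i\langle\hat u^\ell,y_i^\ell-y_i^*\rangle=-\Delta^\ell+\frac\kappa\ell\big(\omega_{\ell-1}^2-\omega_\ell^2-S_\ell\big).
\]
As $t\le2/\ell$, the terms with $S_\ell$ have a nonpositive sum. Setting $G_\ell=\|u^\ell\|^2-\|a\|^2$ and multiplying by $\ell(\ell+1)$, we obtain
\[
\ell(\ell+1)G_\ell+4\ell\Delta^\ell\le(\ell-1)\ell\,G_{\ell-1}+4\kappa(\omega_{\ell-1}^2-\omega_\ell^2).
\]
Sum over $\ell$, divide by $L(L+1)$, and use the convexity of $\Delta_q$. The claim follows from \eqref{a} and
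$G_L=\|u^L-u^*\|^2-\|a-u^*\|^2+2\langle u^*,\dv p^L-f\rangle$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Convergence to minimizers, with rates]\label{main}
Let $u^*$ be a minimizer of $\cJ$.
\begin{itemize}
\item[(i)] For any $T$, in either setting, the averages $\bar v^{(n)}=\frac1n\sum_{k=1}^nv^{(k)}$ of the form {\rm(P)} satisfy
\[
\cJ(\bar v^{(n)})-\cJ(u^*)\le Cn^{-1}.
\]
The whole sequence $(\bar v^{(n)})$ converges to a minimizer, weakly in $\cH$ and strongly in $L^1(\Omega)$.
\item[(ii)] Let $T^*T$ be coercive, and let $n=L_1+\dots+L_k$ be the number of rounds in the first $k$ cycles of the form {\rm(A)}. In either setting,
\[
\|u^{(k)}-u^*\|^2+\cE(p^{(k)})\le Cn^{-2},\qquad\cJ(v^{(k)})-\cJ(u^*)\le Cn^{-2}.
\]
\item[(iii)] If in addition the setting is continuous, $d=2$, and $\|f\|_\infty\le M$, then
\[
\|u^{(k)}-u^*\|^2+\cE(p^{(k)})\le Cn^{-3},\qquad\cJ(v^{(k)})-\cJ(u^*)\le Cn^{-5/2}.
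\]
\end{itemize}
The constants depend only on $\alpha,\kappa,\Theta,|\Omega|$, and a bound for $\|u^{(0)}-u^*\|+\|\dv p^{(0)}-f\|$; in {\rm(ii)} and {\rm(iii)} also on $\rho,\gamma$; and in {\rm(iii)} also on $\Omega,M$.
\end{theorem}

\begin{proof}
(i) Fix $q\in K^*$ and put
\[
\Phi_k=\|u^{(k)}-u^*\|^2+2\kappa\sum_i\|\dv(\xi_i^{(k)}-\chi_iq)\|^2 .
\]
Since $\|T\|\le1$, we have $\|(I-T^*T)y\|^2\le\|y\|^2-\|Ty\|^2$. Thus \eqref{key} with $L=1$ gives
\begin{equation}\label{fejer}
\Phi_k+\|T(u^{(k-1)}-u^*)\|^2+2\Delta_q(v_1^{(k)},\dots,v_N^{(k)})\le\Phi_{k-1}.
\end{equation}
In particular $u^{(k)}$ and $\dv\xi_i^{(k)}$ stay within a bounded distance of their initial values. Let bars denote averages over $k=1,\dots,n$. Summing \eqref{fejer} and using convexity,
\[
\|T(\bar u-u^*)\|^2\le\Phi_0/n,\qquad2\Delta_q(\bar v_1,\dots,\bar v_N)\le\Phi_0/n .
\]
By \eqref{cycle} and \eqref{steps},
\[
v_i^{(k)}-1_{\Omega_i}u^{(k)}=2\kappa\dv(\xi_i^{(k)}-\xi_i^{(k-1)})-1_{\Omega_i}\sum_j\dv(\xi_j^{(k)}-\xi_j^{(k-1)}).
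\]
The right-hand side telescopes, so $\sum_i\|\bar v_i-1_{\Omega_i}\bar u\|^2\le C/n^2$. Lemma \ref{glue} and \eqref{Jgap} give $\|\bar v^{(n)}-\bar u\|\le C/n$ and the asserted rate.

The sequence $(\bar v^{(n)})$ is bounded in $\cH$, and its weak accumulation points are minimizers by lower semicontinuity. We conclude by Opial's argument. Let $u'$ and $u''$ be two such points. By \eqref{fejer}, $\Phi_k$ converges both for $u^*=u'$ and for $u^*=u''$, with the same $q$. Subtracting, we see that $\langle u^{(k)},u'-u''\rangle$ converges. Hence so does $\langle\bar v^{(n)},u'-u''\rangle$, which forces $u'=u''$. The total variations are bounded, so the convergence is strong in $L^1(\Omega)$ by compactness.

(ii) and (iii). Let $\beta=0$ in case (ii) and $\beta=1/3$ in case (iii), and put $s=1/(1-\beta)$. Write $e_k=\|u^{(k)}-u^*\|$ and $r_k=\|\dv p^{(k)}-f\|$. Since $\dv p^L-f=u^L-a$, formula \eqref{a} gives $r_k\le e_k+e_{k-1}$ for $k\ge1$. In cycle $k+1$ choose $q$ according to \eqref{split} with $p=p^{(k)}$. The redistribution in (A) ensures $\omega_0^2\le C(r_k^2+r_k^{2\beta})$, and \eqref{key} yields
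\[
e_{k+1}^2\le\rho^2e_k^2+C\gamma^{-2k}\big(r_k^2+r_k^{2\beta}\big).
\]
Let $m_k=\max_{j\le k}\gamma^{sj}e_j$. As $s-1-s\beta=0$ and $2s\le3$, we get for $k\ge1$
\[
\big(\gamma^{s(k+1)}e_{k+1}\big)^2\le\big(\gamma^3\rho^2+C\gamma^{-2k}\big)m_k^2+Cm_k^{2\beta}.
\]
From some index on, the bracket is bounded by a number less than $1$. Since $\beta<1$, we then have $m_{k+1}^2\le\max\{m_k^2,C\}$. Therefore $e_k+r_k\le C\gamma^{-sk}$.

Now consider cycle $k$ and write $L=L_k$, which is comparable to $\gamma^k$ and to $n$. We have shown that $\|u-u^*\|\le CL^{-s}$ and $\omega_0\le CL^{-s\beta}=CL^{1-s}$. By \eqref{key} and \eqref{E},
\[
e_k^2+\cE(p^{(k)})+\Delta_q(v_1,\dots,v_N)\le CL^{-2s}.
\]
This proves the first estimate in each case.

The first $\ell$ rounds form a cycle of length $\ell$. Hence \eqref{key} also gives $\omega_\ell\le CL^{1-s}$ and $\|u^\ell-u^*\|\le CL^{1-s}/\ell$ for $1\le\ell\le L$. By \eqref{steps} the latter bound holds for $\hat u^\ell$ as well. So $\hat u:=\sum_\ell\frac{2\ell}{L(L+1)}\hat u^\ell$ satisfies $\|\hat u-u^*\|\le CL^{-s}$, while
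\[
v_i-1_{\Omega_i}\hat u=\frac{4\kappa}{L(L+1)}\dv(\xi_i^L-\xi_i^0).
\]
Lemma \ref{glue} applies with $\epsilon\le CL^{-1-s}$. By \eqref{Jgap}, $\cJ(v^{(k)})-\cJ(u^*)\le C(L^{-2s}+L^{-1-s})\le Cn^{-1-s}$.
\end{proof}

\begin{remark}
The constants in {\rm(i)} and {\rm(ii)} involve the mesh only through the listed quantities. We do not prove an analogue of {\rm(iii)} for finite differences or for $d\ge3$. Nor do we claim that $n^{-3}$ is optimal among all domain decomposition methods.
\end{remark}

\section{Sequential and parallel Schwarz methods and their convergence}\label{sec:schwarz}

Proposition \ref{stab} also improves the theory of existing algorithms. Let $T^*T$ be coercive, and regard \eqref{E} as a quadratic function on $X$. For $p\in K$ consider the sets of local corrections
\begin{align}
\mathcal A_i(p)&=K_i-\chi_ip,\qquad\text{or}\label{Aa}\\
\mathcal A_i(p)&=\{r\in X:\ r=0\text{ outside }\Omega_i,\ p+r\in K\}.\label{Ab}
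\end{align}
The first is the constraint decomposition of \cite{CTWY}; see also \cite{HiLa}. The second gives the additive Schwarz method of \cite{Pa2}. Choose $p^{(0)}\in K$ and iterate
\begin{equation}\label{sch}
r_i\in\argmin_{r\in\mathcal A_i(p^{(n)})}\cE(\hat p_i+r),\qquad p^{(n+1)}=p^{(n)}+\tau\sum_ir_i .
\end{equation}
In the \emph{parallel} method $\hat p_i=p^{(n)}$ and $\tau=1/N$, with either \eqref{Aa} or \eqref{Ab}. In the \emph{sequential} method $\hat p_i=p^{(n)}+\sum_{j<i}r_j$ and $\tau=1$, with \eqref{Aa}. In all cases $p^{(n)}\in K$. The primal approximation is $u^{(n)}=(T^*T)^{-1}(\dv p^{(n)}+T^*g)$.

\begin{theorem}[Rate without acceleration]\label{schwarz}
Under the hypotheses of Theorem \ref{main}(iii), these methods satisfy
\[
\|u^{(n)}-u^*\|^2+\cE(p^{(n)})\le Cn^{-3/2},
\]
where $C$ depends only on $\Omega,\alpha,M,\rho,N,\Theta$, and a bound for $\cE(p^{(0)})$.
\end{theorem}

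\begin{proof}
Put $E_n=\cE(p^{(n)})$ and $\delta_i=\cE(\hat p_i)-\cE(\hat p_i+r_i)$. The sets $\mathcal A_i(p^{(n)})$ are convex and contain $0$, so $\delta_i\ge\|\dv r_i\|_*^2$. Moreover $\sum_i\delta_i\le N(E_n-E_{n+1})$, by convexity in the parallel case and by telescoping in the sequential case. Hence $E_n$ is nonincreasing and
\[
\|\dv(\hat p_i-p^{(n)})\|_*^2\le C(E_n-E_{n+1}).
\]
Choose $q$ by \eqref{split} for $p=p^{(n)}$, and put $h_i=\chi_i(q-p^{(n)})$. By \eqref{sign} and \eqref{E}, $\sum_i\|\dv h_i\|_*^2\le CE_n^{1/3}$. For $0<t\le1$ we have $th_i\in\mathcal A_i(p^{(n)})$, so that
\[
-\cE'(\hat p_i)h_i\le\delta_i/t+t\|\dv h_i\|_*^2 .
\]
Replacing $\hat p_i$ by $p^{(n)}$ changes the left-hand side by at most $t^{-1}\|\dv(\hat p_i-p^{(n)})\|_*^2+t\|\dv h_i\|_*^2$. By convexity and $\cE(q)=0$,
\[
E_n\le-\sum_i\cE'(p^{(n)})h_i\le C\big(t^{-1}(E_n-E_{n+1})+tE_n^{1/3}\big).
\]
Taking $t=cE_n^{2/3}$ with $c$ small gives $E_n-E_{n+1}\ge cE_n^{5/3}$. As long as $E_{n+1}>0$, this implies $E_{n+1}^{-2/3}-E_n^{-2/3}\ge c$, whence $E_n\le Cn^{-3/2}$. Finally $u^{(n)}-u^*=(T^*T)^{-1}(\dv p^{(n)}-f)$, so $\|u^{(n)}-u^*\|^2\le CE_n$.
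\end{proof}

\section{Applications and a Worst-Case Example}\label{sec:app}

\subsection{Problems with a bounded residual}

Theorem \ref{main}(i) covers inpainting and reconstruction from partial Fourier data, the examples of \cite{FLS}, without any change of $\cJ$. The hypotheses on $T$ and $f$ in part (iii) hold in the following two cases.

First, let $T^*T$ be multiplication by a function $b$ with $0<c\le b\le1$, and let $T^*g$ be bounded. Up to a constant the discrepancy is $\int b\,(u-T^*g/b)^2$. Truncation does not increase the total variation, so $\|u^*\|_\infty\le\|T^*g/b\|_\infty$, and $f$ is bounded. This includes the denoising of a bounded image, and inpainting with an added multiple of $\|u\|^2$ as in \cite{HiLa}.

Second, let $T^*T=\mu I+S$, where $\mu>0$ and $S$ is positive semidefinite and maps $L^2$ into $L^\infty$. Let $T^*g$ be bounded. Then $u^*$ solves a denoising problem with the bounded datum $u^*-f/\mu=(T^*g-Su^*)/\mu$, so $u^*$ and $f$ are bounded. This includes deblurring with a square integrable kernel and an added multiple of $\|u\|^2$.

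\subsection{Optimality of the exponents $3/2$ and $1/3$}

Let $T=I$, $\alpha=1$, and
\[
\Omega=(-1,2)\times(0,3),\qquad\Omega_1=(-1,2)\times(0,2),\qquad\Omega_2=(-1,2)\times(1,3).
\]

\begin{theorem}[Lower bound]\label{lower}
There is $c>0$ with the following property. For every $n\ge1$ there are a datum with $\|g\|_\infty\le3$ and $\|f\|_\infty\le2$, a field $p^{(0)}\in K$ with $\cE(p^{(0)})\le1$, and a choice of exact local minimizers in the parallel method \eqref{Ab}--\eqref{sch}, such that
\[
\cE(p^{(n)})\ge\|u^{(n)}-u^*\|^2\ge c\,n^{-3/2}.
\]
Consequently Proposition \ref{stab} is false for every exponent larger than $1/3$.
\end{theorem}

\begin{proof}
We saturate the constraint on many vertical lines, leaving gaps alternately at the bottom and at the top. The corrections then follow a long winding channel. Let $m$ be a large even integer and $\eta=1/m$. Constants do not depend on $m$. Put
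\[
Z_1=\{0,2\eta,4\eta,\dots,1\},\qquad Z_2=\{\eta,3\eta,\dots,1-\eta\}\cup\{0,1\}.
\]
Let $s(x,y)$ be the distance from $x$ to $Z_1$ if $y<1$, to $Z_1\cup Z_2$ if $1<y<2$, and to $Z_2$ if $y>2$. Then $p^{(0)}:=(1-s,0)$ lies in $K$, and $|\dv p^{(0)}|\le1$. We have $s\le\eta$ for $0\le x\le1$, and $s=0$ in $\Omega_i$ on the lines $x\in Z_i$.

\emph{A slow mode.} Let $V$ equal $-\cos(\pi\eta(j-\frac12))$ on $((j-1)\eta,j\eta)$ for $j=1,\dots,m$. Let $P_i$ denote averaging over the components of $(0,1)\setminus Z_i$, and put $V_i=P_iV$. These functions are nondecreasing on $(0,1)$, and we extend them by zero. With $\mu=\cos\pi\eta$ we have $|V_1-V_2|\le C\eta$ and $V_1+V_2=(1+\mu)V$. For large $m$ the equation
\[
\frac{(1-\lambda/2)(1-2\lambda)}{1-\lambda}=\frac{1+\mu}2
\]
has a solution $\lambda=\pi^2\eta^2/6+O(\eta^4)$. Set $b=1-\lambda/2$ and $a=b/(1-\lambda)$, so that $2b=a+(1+\mu)/2$. Let $\phi$ equal $aV_1$ for $y<1$, $(V_1+V_2)/2$ for $1<y<2$, and $aV_2$ for $y>2$. Put $\phi_i=1_{\Omega_i}(\phi-bV_i)$ and $F_i(x)=\int_0^3\phi_i(x,y)\,dy$. The choice of $a$ and $b$ gives
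\[
\phi_1+\phi_2=\lambda\phi,\qquad P_iF_i=0,\qquad|\phi_i|\le C\eta,\qquad c\le\|\phi\|\le C .
\]

\emph{Local fields.} The function $\vartheta(x)=4\dist(x,\eta\mathbb Z)/\eta$ has mean $1$ on each interval $((j-1)\eta,j\eta)$. With $G_1=1_{(0,1)}(y)$ and $G_2=1_{(2,3)}(y)$, define
\[
w_i=\Big(\int_0^x\big[(1-\vartheta)\phi_i+\vartheta F_iG_i\big]\,dx',\ \ \vartheta(x)\int_0^y\big[\phi_i-F_iG_i\big]\,dy'\Big).
\]
Then $w_i\in X$ vanishes outside $\Omega_i\cap\{0<x<1\}$, and $\dv w_i=\phi_i$. The integral of $(1-\vartheta)\phi_i$ vanishes for $x\in\eta\mathbb Z$, and that of $\vartheta F_i$ vanishes for $x\in Z_i$. Hence the components satisfy $|w_i^1|\le C\eta s$ and $|w_i^2|\le Cs$. Let $t_*=c_0\eta^{-1/2}$ with $c_0$ small. If $|t_1|,|t_2|\le t_*$, then for $0<x<1$
\begin{equation}\label{feas}
|p^{(0)}+t_1w_1+t_2w_2|^2\le(1-s/2)^2+Cc_0^2s^2/\eta\le1 .
\end{equation}

\emph{The datum.} Let $u^*$ equal $-1$, $0$, $1$ for $x<0$, $0<x<1$, $x>1$ respectively. Put $q=p^{(0)}-t_*(w_1+w_2)\in K$ and $g=u^*-\dv q$. Since $\langle u^*,\dv q\rangle=-6=-R(u^*)$, the function $u^*$ minimizes $\cJ$ and $q\in K^*$. The number $\varepsilon=\lambda t_*$ is comparable to $\eta^{3/2}$, and $f=\dv p^{(0)}-\varepsilon\phi$. Thus the bounds on $g$, $f$, and $\cE(p^{(0)})=\varepsilon^2\|\phi\|^2$ hold for large $m$.

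\emph{The iteration.} We show by induction that one may take
\[
p^{(k)}=q+\theta_kt_*(w_1+w_2),\qquad u^{(k)}=u^*+\theta_k\varepsilon\phi,\qquad\theta_k=(1-\lambda/2)^k .
\]
It suffices to check that $r_i=-\theta_k\varepsilon w_i$ is a local minimizer. It is admissible by \eqref{feas}. On $\Omega_i$ we have
\[
v:=g+\dv(p^{(k)}+r_i)=u^*+\theta_k\varepsilon bV_i .
\]
This is a nondecreasing step function of $x$ alone, with jumps only in $Z_i$. For $r\in\mathcal A_i(p^{(k)})$ the flux $\Psi_r(x)=\int_0^3r^1(x,y)\,dy$ is continuous in $x$. On $\Omega_i$ we have $r^1\le1-(p^{(k)})^1\le2s$. So $\Psi_r\le0=\Psi_{r_i}$ on $Z_i$, and
\[
\int_{\Omega_i}v\,\dv(r-r_i)=-\sum_{x\in Z_i}\big(v(x+)-v(x-)\big)\Psi_r(x)\ge0 .
\]
This is the optimality condition for $r_i$.

Given $n$, choose a large even $m\le C\sqrt n$ with $\lambda n\le1$. Then $\theta_n\ge1/2$ and $\|u^{(n)}-u^*\|^2\ge c\eta^3\ge cn^{-3/2}$. If Proposition \ref{stab} held with an exponent larger than $1/3$, it would hold with some $\beta\in(1/3,1)$, since $K$ is bounded. The proof of Theorem \ref{schwarz} would then give the rate $n^{-1/(1-\beta)}$ uniformly for these examples, a contradiction.
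\end{proof}

\appendix

\section{Proof of Proposition \ref{stab}}

We deduce the proposition from a periodic statement.

\begin{lemma}\label{torus}
Let $\TT$ be a flat rectangular two-dimensional torus, $M>0$, and $0<\delta\le1$. Let $p,\hat q$ be vector fields on $\TT$ with
\[
\dv p=\dv\hat q=f,\qquad|f|\le M,\qquad|\hat q|\le1,\qquad|p|\le1+\delta^3 .
\]
Then there is a field $q_0$ with $\dv q_0=f$, $|q_0|\le1$, and $\|q_0-p\|\le C(\TT,M)\,\delta$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{stab}]
By scaling let $\alpha=1$. The function $y=f-\dv p$ has mean zero. By the Sobolev--Poincar\'e inequality, $\nabla\varphi\mapsto-\langle y,\varphi\rangle$ is a functional of norm at most $C\|y\|$ on the subspace $\nabla W^{1,1}(\Omega)$ of $L^1(\Omega;\R^2)$. As in \cite{BB}, the Hahn--Banach theorem gives $z\in X$ with $\dv z=y$ and $\|z\|_\infty\le C\|y\|=:\delta^3$. The claim is trivial for $\delta=0$, and for $\delta>1$ since $K$ is bounded.

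Otherwise extend $p+z$ and some $\hat q\in K^*$ by reflection in the sides of $\Omega$, with odd normal and even tangential components. Their normal traces vanish, so on the resulting torus their divergence is the even extension of $f$. Apply Lemma \ref{torus} and average $q_0$ over the four reflections. The restriction $q$ of the average to $\Omega$ has zero normal trace, as one sees by testing with even extensions. Thus $q\in K^*$ and $\|q-p\|\le C\delta+\|z\|\le C\delta$.
\end{proof}

The idea for Lemma \ref{torus} is to project $p$ onto the admissible fields and to study the level curves of the Lagrange multiplier. Levels which occupy much area contribute little to the distance. Most other level curves deviate from a line by only $O(\sigma^2)$ over a length $\sigma$, and near them both fields are $O(\sigma)$-close in the mean to the normal of that line. We propagate this property down to the scale $\sigma\approx\delta$.

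\begin{proof}[Proof of Lemma \ref{torus}]
All constants depend only on $\TT$ and $M$. We may assume that $\delta$ is small, since otherwise $q_0=\hat q$ will do. We may also assume that $p$ and $\hat q$ are smooth, by mollifying and passing to a weak limit. Fields and paths are lifted to $\R^2$ when convenient. We denote by $^\perp$ the rotation by $\pi/2$. The \emph{flux} of $v$ through a path is $\int v\cdot\nu\,ds$, where $\nu^\perp$ is the unit tangent.

\medskip
\noindent\emph{Step 1: penalization.}
Fix a smooth function $b$ which vanishes on $(-\infty,1]$, with $b''>0$ on $(1,\infty)$ and $b''=1$ on $[2,\infty)$. Let $q_\varepsilon$ minimize
\[
\int_\TT|q-p|^2+\varepsilon^{-1}b(|q|^2)
\]
among the $L^4$ fields with $\dv q=f$. Comparison with $\hat q$ gives $\int b(|q_\varepsilon|^2)\le C\varepsilon$. Hence $q_\varepsilon$ is bounded in $L^4$, and $\int(|q_\varepsilon|^2-1)_+\to0$ as $\varepsilon\to0$.

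The field $q_\varepsilon-p$ has a stream function $\psi_\varepsilon\in W^{1,4}_{\rm loc}(\R^2)$ with $\psi_\varepsilon(0)=0$. It locally minimizes an integral $\int F(x,\nabla\psi)$ with $F$ smooth and, for constants which here depend on $\varepsilon$ and $p$,
\[
c(1+|\xi|^2)I\le F_{\xi\xi}(x,\xi)\le C(1+|\xi|^2)I,\qquad|F_{\xi x}(x,\xi)|\le C(1+|\xi|^2).
\]
Local $W^{1,4}$ minimizers of such integrals are smooth, by classical regularity theory \cite{Gi,LU}. So $q_\varepsilon$ is smooth.

Along a subsequence, $q_\varepsilon$ converges weakly to a field $q_0$ with $\dv q_0=f$ and $|q_0|\le1$. By Morrey's embedding we may assume that $\psi_\varepsilon$ converges locally uniformly to some $\psi_0$. The flux of $q_\varepsilon$ through a segment $S$ is that of $p$ plus the increment of $\psi_\varepsilon$. The same expression with $\psi_0$ is at most the length $|S|$ for almost every $S$, and hence for every $S$ by continuity. So for small $\varepsilon$ in the subsequence, writing $q=q_\varepsilon$, we have $\int_\TT(|q|^2-1)_+\le\delta^5$ and
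\begin{itemize}
\item[(F1)] the flux of $v\in\{p,q\}$ through a segment $S$ with $|S|\le1$ is at most $|S|+\delta^3$.
\end{itemize}
We fix such an $\varepsilon$ and put $w=q-p$. By weak lower semicontinuity it suffices to prove $\|w\|^2\le C\delta^2$. We shall also use the following fact.
\begin{itemize}
\item[(F2)] If two paths with the same endpoints lie within distance $H$ of a line, the fluxes of $v\in\{p,q\}$ through them differ by at most $MH$ times the sum of their lengths.
\end{itemize}
Indeed, integrating $f$ orthogonally from the line gives a field $v_0$ with $\dv v_0=f$ and $|v_0|\le MH$ on the paths. The flux of $v-v_0$ depends only on the endpoints.

By the Euler--Lagrange equation, $w+\varepsilon^{-1}b'(|q|^2)q$ is orthogonal to all periodic divergence-free fields. Hence there is $\varphi\in C^\infty(\TT)$ with
\[
\nabla\varphi=w+\lambda\mathbf n,\qquad\lambda\ge0,\qquad|\mathbf n|=1,
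\]
where $|q|>1$ and $\mathbf n=q/|q|$ wherever $\lambda>0$. Put $k=|w|^2+\lambda(|q|+\delta^3-p\cdot\mathbf n)$. Then
\begin{equation}\label{point}
k\ge|w|^2,\qquad k\ge\lambda(1-p\cdot\mathbf n),\qquad w\cdot\nabla\varphi=k-\delta^3\lambda,\qquad q\cdot\nabla\varphi\ge\lambda-2|w| .
\end{equation}

\medskip
\noindent\emph{Step 2: level curves.}
Where $\nabla\varphi=0$ we have $|w|=\lambda$ and $|w|^2\le k=\delta^3\lambda$, so $|w|\le\delta^3$. This set contributes at most $C\delta^6$ to $\|w\|^2$.

For a regular value $t$, the set $\Gamma_t=\{\varphi=t\}$ is a finite union of smooth closed curves. We orient them by $\nu=\nabla\varphi/|\nabla\varphi|$ and put $d\tau=ds/|\nabla\varphi|$. By Sard's theorem and the coarea formula, area on $\{\nabla\varphi\ne0\}$ is $d\tau\,dt$. Let $\Gamma$ be either $\Gamma_t$ or a contractible component of it, and let $\Sigma$ be the region it bounds. Put
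\[
m=\int_\Gamma d\tau,\qquad\Lambda=\int_\Gamma\lambda\,d\tau,\qquad W=\int_\Gamma|w|\,d\tau,\qquad E=\int_\Gamma|w|^2d\tau .
\]
The flux of $w$ through $\Gamma$ is zero, and that of $q$ is at most $M|\Sigma|$. So \eqref{point} and the Cauchy--Schwarz inequality give
\begin{equation}\label{level}
E\le\int_\Gamma k\,d\tau=\delta^3\Lambda,\qquad\Lambda\le M|\Sigma|+2W,\qquad W^2\le mE .
\end{equation}
For $\Gamma=\Gamma_t$ it follows that $E(t)\le C\delta^3+4\delta^6m(t)$. Since $\int m(t)\,dt\le|\TT|$, the levels with $m(t)>\delta$ have measure at most $C/\delta$. They contribute at most $C\delta^2$ to $\|w\|^2$. Let $I_0$ be the set of the other regular values. For $t\in I_0$, \eqref{level} yields
\begin{equation}\label{fast}
W(t)\le C\delta^2,\qquad E(t)\le\int_{\Gamma_t}k\,d\tau=\delta^3\Lambda(t)\le C\delta^3 .
\end{equation}

Fix $\sigma_0>0$ such that $20\sigma_0$ is smaller than $1$, than $1/M$, and than the periods of $\TT$. We also require $C_2\sigma_0\le1$, where the constant $C_2$ is defined in Step 3 and does not depend on $\sigma_0$. Call a component of $\Gamma_t$ \emph{short} if its length $l$ is at most $20\sigma_0$. It then bounds a disc with $M|\Sigma|\le Ml^2/(4\pi)\le l/2$. Since $l\le\Lambda+W$, \eqref{level} gives $\Lambda\le5W$, and hence $E\le25\delta^6m$. The short components thus contribute at most $C\delta^6$.

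Let $\Gamma_t'$ be the union of the components which are not short. It remains to prove
\begin{equation}\label{goal}
\int_{I_0}\int_{\Gamma_t'}|w|^2\,d\tau\,dt\le C\delta^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: good arcs.}
Let $\delta\le\sigma\le\sigma_0$, $t\in I_0$, and $x\in\Gamma_t'$. Let $A=A_\sigma(x)$ be the arc of $\Gamma_t'$ of length $10\sigma$ centred at $x$, parametrized by arclength as $\zeta:[-5\sigma,5\sigma]\to\R^2$. Write $\int_A\nu\,ds=le$ with $l\ge0$ and a unit vector $e=e_\sigma(x)$. The chord of $A$ is then $le^\perp$. We call $A$ \emph{good} if
\[
\int_A|p-e|\,|w|\,d\tau\le\sigma^3 .
\]
We first show that a good arc satisfies
\begin{equation}\label{straight}
H:=\int_A|\nu-e|\,ds\le C_1\sigma^2,\quad\text{and hence}\quad|\zeta(s)-\zeta(s')-(s-s')e^\perp|\le C_1\sigma^2 .
\end{equation}
The arc lies within distance $H$ of the line $\zeta(-5\sigma)+\R e^\perp$. Comparing it with its chord by (F1) and (F2), we get $\int_A(p-e)\cdot\nu\,ds\le\delta^3+C\sigma H$. Now integrate the identity
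\begin{equation}\label{ident}
(p-e)\cdot\nabla\varphi=(p-e)\cdot w+\tfrac12\lambda|\mathbf n-e|^2-\lambda(1-p\cdot\mathbf n)
\end{equation}
over $A$ with respect to $d\tau$. By goodness, \eqref{point}, and \eqref{fast},
\[
\int_A\lambda|\mathbf n-e|^2d\tau\le C(\sigma^3+\sigma H).
\]
Also $\int_A\lambda\,d\tau\le10\sigma+W(t)\le C\sigma$, and $\big|\nabla\varphi-|\nabla\varphi|e\big|\le\lambda|\mathbf n-e|+2|w|$. The Cauchy--Schwarz inequality gives $H\le C(\sigma^4+\sigma^2H)^{1/2}+C\delta^2$, which proves \eqref{straight}.

Put $C_2=6C_1+3$ and
\[
Q_\sigma(x)=\{x+se^\perp+re:\ |s|\le3\sigma,\ |r|\le C_2\sigma^2\}.
\]
We next show that for a good arc
\begin{equation}\label{box}
\int_{Q_\sigma(x)}|v-e|^2\le C\sigma^5,\qquad v\in\{p,q\}.
\end{equation}
By \eqref{ident} and \eqref{point}, $(p-e)\cdot\nabla\varphi\ge-|p-e||w|-k$ and $w\cdot\nabla\varphi\ge-\delta^3\lambda$. So by \eqref{fast} the flux of $v$ through $A$ is at least $l-C\sigma^3$. By (F2) the same holds, for $|r|\le C_2\sigma^2$, for the polygonal path with vertices
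\[
\zeta(-5\sigma),\qquad x-3\sigma e^\perp+re,\qquad x+3\sigma e^\perp+re,\qquad\zeta(5\sigma).
\]
By \eqref{straight}, each of its two outer segments advances by at least $\sigma$ in the direction $e^\perp$ and by at most $C\sigma^2$ in the direction $\pm e$. Their total length is therefore at most $l-6\sigma+C\sigma^3$. Applying (F1) to them, we find that the flux through the middle segment is at least $6\sigma-C\sigma^3$. Integration in $r$ gives $\int_{Q_\sigma(x)}(1-v\cdot e)\le C\sigma^5$. Now \eqref{box} follows from
\[
|v-e|^2=2(1-v\cdot e)+|v|^2-1,\qquad|p|^2-1\le3\delta^3,\qquad\int_\TT(|q|^2-1)_+\le\delta^5 .
\]

\medskip
\noindent\emph{Step 4: covering.}
Let $I\subset I_0$ be measurable and $U=\bigcup_{t\in I}\Gamma_t'$. Suppose that $A_\sigma(x)$ is good for every $x\in U$. We claim that
\begin{equation}\label{cover}
\int_U|v-e_\sigma|^2\le C_3\sigma^2,\qquad v\in\{p,q\}.
\end{equation}
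Split $U$ into four classes according to the quadrant containing $e_\sigma(x)$, and consider one class. Call $\zeta([-\sigma,\sigma])$ the \emph{core} of $x$. By \eqref{straight} a core has diameter at least $\sigma$, so its $\sigma^2/2$-neighbourhood has area at least $\sigma^3$. Hence there is a maximal family of points $x_j$ in the class whose cores have mutual distances at least $\sigma^2$, and it has at most $|\TT|\sigma^{-3}$ members. Let $\zeta_j$ and $e_j$ be the corresponding arcs and vectors.

Let $x$ be any point of the class, with arc $\zeta$ and vector $e$. By maximality there are $j$ and $s_0,s_0'\in[-\sigma,\sigma]$ such that, for suitable lifts, $|\zeta(s_0)-\zeta_j(s_0')|<\sigma^2$. For $|s|,|s'|\le\sigma$, \eqref{straight} gives
\[
\zeta(s_0+s)-\zeta_j(s_0'+s')=se^\perp-s'e_j^\perp+\varrho(s,s'),\qquad|\varrho|\le(2C_1+1)\sigma^2 .
\]
Let $\theta\in[0,\pi/2]$ be the angle between $e$ and $e_j$. Suppose that $\sin\theta\ge(2C_1+1)\sigma$. Map $(s,s')$ to the solution $(r,r')$ of $re^\perp-r'e_j^\perp=-\varrho(s,s')$. This is a continuous map of $[-\sigma,\sigma]^2$ into itself, so by Brouwer's theorem the arcs meet at parameters of modulus at most $2\sigma$. Both arcs solve $\zeta'=\nu^\perp(\zeta)$, so they then share a subarc of length $6\sigma$. By \eqref{straight}, $6\sigma|e-e_j|\le2C_1\sigma^2$, which contradicts the assumption on $\theta$. Hence
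\[
|e-e_j|\le2\sin\theta\le2(2C_1+1)\sigma .
\]
Taking $s=-s_0$ and $s'=-s_0'$ above, we obtain $|x-x_j-(s_0'-s_0)e_j^\perp|\le C_2\sigma^2\le\sigma$. Thus $x\in Q_\sigma(x_j)$. By \eqref{box}, the integral over the class is at most
\[
C\sum_j\int_{Q_\sigma(x_j)}\big(|v-e_j|^2+\sigma^2\big)\le C\sigma^{-3}\sigma^5,
\]
and \eqref{cover} follows.

\medskip
\noindent\emph{Step 5: descent through the scales.}
Let $\sigma_i=2^{-i}\sigma_0$, and let $J$ be the last index with $\sigma_J\ge C_4\delta$, where $C_4\ge1$ is fixed below. We construct sets $I_0\supset I_1\supset\dots\supset I_J$ such that $A_{\sigma_i}(x)$ is good whenever $x\in\Gamma_t'$ and $t\in I_i$. For $i=0$ this holds because $|p-e|\le3$ and $3W(t)\le C\delta^2\le\sigma_0^3$ for small $\delta$.

Suppose that $I_i$ has been constructed for some $i<J$. Write $\sigma=\sigma_i$ and
\[
Z(t)=\int_{\Gamma_t'}|p-e_\sigma|^2d\tau,\qquad I_{i+1}=\{t\in I_i:\ Z(t)\le c_1\sigma^6\delta^{-3}\}.
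\]
Let $t\in I_{i+1}$ and $x\in\Gamma_t'$, and put $A'=A_{\sigma/2}(x)$ and $e'=e_{\sigma/2}(x)$. For every $y\in A'$ we have $A'\subset A_\sigma(y)$. So \eqref{straight} gives $|\int_{A'}\nu\,ds-5\sigma e_\sigma(y)|\le C_1\sigma^2$, and therefore $|e'-e_\sigma(y)|\le C_1\sigma$. By \eqref{fast},
\[
\int_{A'}|p-e'|\,|w|\,d\tau\le\big(Z(t)E(t)\big)^{1/2}+C_1\sigma W(t)\le C\big(c_1^{1/2}+C_4^{-2}\big)\sigma^3 .
\]
We fix $c_1$ small and $C_4$ large, independently of $i$ and $\delta$, so that this is at most $(\sigma/2)^3$. Then $A'$ is good, which completes the construction.

By \eqref{cover}, $\int_{I_i}Z\,dt\le C_3\sigma_i^2$, so Chebyshev's inequality gives $|I_i\setminus I_{i+1}|\le C\delta^3\sigma_i^{-4}$. As $E(t)\le C\delta^3$ on $I_0$, the levels in $I_0\setminus I_J$ contribute to \eqref{goal} at most
\[
C\delta^6\sum_{i<J}\sigma_i^{-4}\le C\delta^2 .
\]
For the levels in $I_J$ we use $|w|\le|p-e_{\sigma_J}|+|q-e_{\sigma_J}|$ and \eqref{cover}. They contribute at most $4C_3\sigma_J^2\le C\delta^2$. This proves \eqref{goal} and the lemma.
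\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AT} A. Auslender and M. Teboulle, Interior gradient and proximal methods for convex and conic optimization, \emph{SIAM J. Optim.} 16 (2006), 697--725.

\bibitem{BB} J. Bourgain and H. Brezis, On the equation $\dv Y=f$ and application to control of phases, \emph{J. Amer. Math. Soc.} 16 (2003), 393--426.

\bibitem{CTWY} H. Chang, X.-C. Tai, L.-L. Wang, and D. Yang, Convergence rate of overlapping domain decomposition methods for the Rudin--Osher--Fatemi model based on a dual formulation, \emph{SIAM J. Imaging Sci.} 8 (2015), 564--591.

\bibitem{FLS} M. Fornasier, A. Langer, and C.-B. Sch\"onlieb, A convergent overlapping domain decomposition method for total variation minimization, \emph{Numer. Math.} 116 (2010), 645--685; arXiv:0905.2404.

\bibitem{FS} M. Fornasier and C.-B. Sch\"onlieb, Subspace correction methods for total variation and $\ell_1$-minimization, \emph{SIAM J. Numer. Anal.} 47 (2009), 3397--3428.

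\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{HiLa} S. Hilb and A. Langer, A general decomposition method for a convex problem related to total variation minimization, \emph{SMAI J. Comput. Math.} 11 (2025), 693--726.

\bibitem{HL} M. Hinterm\"uller and A. Langer, Non-overlapping domain decomposition methods for dual total variation based image denoising, \emph{J. Sci. Comput.} 62 (2015), 456--481.

\bibitem{HR} M. Hinterm\"uller and C. N. Rautenberg, On the density of classes of closed convex sets with pointwise constraints in Sobolev spaces, \emph{J. Math. Anal. Appl.} 426 (2015), 585--593.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{La} A. Langer, Domain decomposition for non-smooth (in particular TV) minimization, in \emph{Handbook of Mathematical Models and Algorithms in Computer Vision and Imaging}, Springer, 2021.

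\bibitem{LG} A. Langer and F. Gaspoz, Overlapping domain decomposition methods for total variation denoising, \emph{SIAM J. Numer. Anal.} 57 (2019), 1411--1444.

\bibitem{LRRTW} A. Langer, M. Runft, T. Rahman, X.-C. Tai, and B. Wu, Functional analysis and parallel domain decomposition for the TV-Stokes model, arXiv:2602.17494, 2026.

\bibitem{LN} C.-O. Lee and C. Nam, Primal domain decomposition methods for the total variation minimization, based on dual decomposition, \emph{SIAM J. Sci. Comput.} 39 (2017), B403--B423.

\bibitem{LPP} C.-O. Lee, E.-H. Park, and J. Park, A finite element approach for the dual Rudin--Osher--Fatemi model and its nonoverlapping domain decomposition methods, \emph{SIAM J. Sci. Comput.} 41 (2019); arXiv:1805.02562.

\bibitem{LP} C.-O. Lee and J. Park, Fast nonoverlapping block Jacobi method for the dual Rudin--Osher--Fatemi model, \emph{SIAM J. Imaging Sci.} 12 (2019); arXiv:1908.01327.

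\bibitem{LV} I. Loris and C. Verhoeven, On a generalization of the iterative soft-thresholding algorithm for the case of non-separable penalty, \emph{Inverse Problems} 27 (2011), 125007.

\bibitem{Pa4} J. Park, Additive Schwarz methods for convex optimization as gradient methods, \emph{SIAM J. Numer. Anal.} 58 (2020), 1495--1530.

\bibitem{Pa1} J. Park, An overlapping domain decomposition framework without dual formulation for variational imaging problems, \emph{Adv. Comput. Math.} 46 (2020); arXiv:2002.10070.

\bibitem{Pa2} J. Park, Pseudo-linear convergence of an additive Schwarz method for dual total variation minimization, \emph{Electron. Trans. Numer. Anal.} 54 (2021), 176--197.

\bibitem{Pa3} J. Park, Accelerated additive Schwarz methods for convex optimization with adaptive restart, \emph{J. Sci. Comput.} 89 (2021); arXiv:2011.02695.

\bibitem{RA} V. Roulet and A. d'Aspremont, Sharpness, restart, and acceleration, \emph{SIAM J. Optim.} 30 (2020), 262--289.

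\bibitem{ROF} L. I. Rudin, S. Osher, and E. Fatemi, Nonlinear total variation based noise removal algorithms, \emph{Physica D} 60 (1992), 259--268.

\end{thebibliography}

\end{document}
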